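\documentclass[aps,prl,onecolumn,longbibliography]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ext}{\Sigma_h^{\rm ext}}
\newcommand{\loc}{\Sigma_h^{\rm loc}}

\begin{document}

\title{Mobility edges and $\PT$-symmetry breaking coincide in one-dimensional non-Hermitian quasicrystals with arbitrary entire potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that localized energies and complex energies correspond to each other in a general class of one-dimensional quasicrystals with a complex phase. The frequency is any irrational number, and each site of a quasi-cell carries its own real analytic potential. For entire potentials, including all trigonometric polynomials, and for every nonzero imaginary phase, only countably many localized energies are real. Consequently the non-real spectrum and the localized spectrum have the same closure, and on large rings the fraction of asymptotically real eigenvalues equals the weight of the extended spectrum. For potentials analytic in a finite strip, the same holds for all small nonzero imaginary phases and for all but countably many others. The proof uses no formula for the Lyapunov exponent. It rests on a continuation principle for the dual transfer matrices that remains valid where their exponents cross. When non-reciprocal hopping is added to a $\PT$-symmetric potential of this class, the real axis loses all its spectral weight.
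\end{abstract}

\maketitle

{\it Introduction.-}
A quasiperiodic potential can drive a localization transition in one dimension \cite{AA}, and mosaic lattices provide mobility edges that are known exactly \cite{Mosaic,WXYZZ}. Giving the phase of the potential an imaginary part $h$ makes the lattice non-Hermitian, often with parity-time ($\PT$) symmetry. In the Aubry-Andr\'e model the spectrum then turns complex at the point where the states localize \cite{Longhi}. Such a coincidence is not a general law of non-Hermitian physics. In the Hatano-Nelson model it is the localized states that have real energies \cite{HN,GK,WWYZ2}, and in some quasicrystals the two transitions separate \cite{Tang,Breakdown}.

Liu, Wang, Liu, Zhou and Chen \cite{Source} explained the coincidence for the cosine mosaic lattice. They computed its Lyapunov exponent (LE) by Avila's global theory \cite{Avila} and identified the mobility edge with the boundary of $\PT$-symmetry breaking. Liu, Zhou and Chen \cite{LZC} then considered finite sums of cosines. They showed that extended states keep their real energies, and they stated the same correspondence, with numerical support, for models such as that of Soukoulis and Economou. Later work established the Thouless formula and the relation between winding number and acceleration \cite{WYZ,WWYZ1}, and found further solvable mobility edges in the complex plane \cite{Rings1,Rings2}.

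Only one half of the correspondence follows from these arguments in general, namely that complex energies are localized. They do not exclude an interval or a Cantor set of real localized energies. To our knowledge this has been excluded only in models whose LE can be computed. No argument confined to the given value of $h$ can do it. Indeed, a real elliptic function with periods $2\pi$ and $i\tau$ and no real poles gives a Hermitian chain again at $h=\tau$, with a positive LE at strong coupling \cite{SS}.

In this letter we prove the missing half for arbitrary mosaic patterns of real entire potentials, at every irrational frequency and every $h\neq0$. We show that an uncountable set of real localized energies would force a conservation law on the dual LEs. We then continue that law through the upper half-plane to large energies, where it cannot hold.

{\it Model with $\PT$ symmetry.-}
We consider
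\begin{equation}
H=\sum_j\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|+V_j|j\rangle\langle j|\big),\qquad
V_j=v_j(2\pi\omega j+\theta),\qquad v_{j+\kappa}=v_j, \label{H}
\end{equation}
with $\omega$ irrational and $\theta=\phi+ih$. Each $v_j$ is $2\pi$-periodic, real on $\R$, and holomorphic for $|\im z|<\rho$. We take $|h|<\rho$, and $\rho=\infty$ means that the potentials are entire. The model of Ref.~\cite{Source} has $v_j=2\lambda\cos z$ when $\kappa$ divides $j$, and $v_j=0$ otherwise. If $v_{-j}(-z)=v_j(z)$, then $H$ is $\PT$ symmetric at $\phi=0$. Only Theorem~\ref{T2} will need this symmetry.

Passing to the next quasi-cell shifts $\theta$ by $\alpha=2\pi\kappa\omega$. If $T_N$ is the transfer matrix of $N$ quasi-cells, the LE is
\begin{equation}
\gamma(E,h)=\lim_{N\to\infty}\frac1{\kappa N}\int_0^{2\pi}\ln\|T_N(E,\phi+ih)\|\frac{d\phi}{2\pi}.
\end{equation}
We use two known facts.

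(A) The LE is continuous in $(E,h)$ and subharmonic in $E$. For fixed $E$, the function $\kappa\gamma(E,\cdot)$ is convex and piecewise affine with integer slopes \cite{Avila,AJS}. The points where its slope changes are called turning points.

(B) The spectrum $\Sigma_h$ of $H$ on $\ell^2(\Z)$ does not depend on $\phi$. One has $E\notin\Sigma_h$ if and only if the transfer matrix is uniformly hyperbolic \cite{GJYZ,WYZ}. This happens if and only if $\gamma(E,h)>0$ and $h$ is not a turning point \cite{Avila}. Near such a pair $(E,h)$, the LE is harmonic in $E$ and its slope in $h$ is constant.

As in Ref.~\cite{Source}, we classify energies by their LE:
\[
\ext=\{E:\gamma(E,h)=0\},\qquad \loc=\{E\in\Sigma_h:\gamma(E,h)>0\}.
\]
Thus critical energies count as extended, and $\Sigma_h=\ext\cup\loc$.

We recall the known half of the correspondence \cite{Source,LZC}. The slope of $\gamma(E,\cdot)$ at $0$ is constant on the connected set $\C\setminus\Sigma_0$, and it vanishes for large $E$. Convexity gives
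\begin{equation}
\gamma(E,y)\ge\gamma(E,0)>0\qquad(E\notin\Sigma_0,\ |y|<\rho). \label{pos}
\end{equation}
Hence $\ext\subset\Sigma_0\subset\R$.

By a sequence of rings we mean periodic chains of $L=\kappa N\to\infty$ sites whose frequencies satisfy $\omega_N\to\omega$ and ${\rm dist}(L\omega_N,\Z)\to0$. This includes the usual Fibonacci approximants.

\begin{theorem}\label{T1}
There is a countable set $\mathcal E\subset(0,\rho)$, which is bounded away from $0$ and is empty if $\rho=\infty$, such that the following hold whenever $0<|h|<\rho$ and $|h|\notin\mathcal E$.

(i) The set $\loc\cap\R$ is countable.

(ii) The sets $\Sigma_h\setminus\R$ and $\loc$ have the same closure.

(iii) For every $\phi$, the eigenvalue distributions of any sequence of rings converge weakly to $\nu_h=\frac1{2\pi}\Delta_E\gamma(\cdot,h)$, and
\begin{equation}
\nu_h(\R)=\nu_h(\ext). \label{frac}
\end{equation}
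\end{theorem}

Part (ii) identifies the mobility edge with the boundary of $\PT$-symmetry breaking. The spectrum is entirely real near an energy if and only if it is entirely extended near that energy. Part (iii) says that the fraction of eigenvalues with $|\im E|\le\epsilon$ tends to the weight of the extended spectrum when first $L\to\infty$ and then $\epsilon\to0$. In particular, any compact set on which $\gamma>0$ contains only $o(L)$ real eigenvalues.

In (i), ``countable'' cannot be replaced by ``empty'', even for the model of Ref.~\cite{Source}. There the slopes of $\kappa\gamma$ are $0$ and $\pm1$, so
\[
\kappa\gamma(E,h)=\max\{\kappa\gamma(E,0),\ \ln|\lambda a_\kappa(E)|+|h|\},
\]
where $a_\kappa$ is the polynomial of degree $\kappa-1$ given in that work. On $\Sigma_0$ one has $\kappa\gamma(E,0)=\max\{0,\ln|\lambda a_\kappa|\}$. Let $h\ne0$, and suppose that $|\lambda a_\kappa|e^{|h|}>1$ at the top of $\Sigma_0$. The second entry of the maximum is then larger there, while the first is larger as $E\to+\infty$. They agree at some real energy in between, which lies in $\loc$ by (B).

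{\it Turning points and dual solutions.-}
Since $\gamma(\bar E,-h)=\gamma(E,h)$, we may take $h>0$. Collect the amplitudes of the $N$th quasi-cell in a vector ${\bf u}_N\in\C^\kappa$. Then
\[
(H{\bf u})_N=J{\bf u}_{N+1}+J^T{\bf u}_{N-1}+W(\theta+N\alpha){\bf u}_N,\qquad W(z)=\sum_lW_le^{ilz},
\]
where $J$ is the hopping between cells. The ansatz ${\bf u}_N=e^{iNk}\sum_nf_ne^{in(\theta+N\alpha)}$ gives the dual operator
\begin{equation}
(\hat H_kf)_n=\big(e^{i(k+n\alpha)}J+e^{-i(k+n\alpha)}J^T\big)f_n+\sum_lW_lf_{n-l}.
\end{equation}
Let $\ell^2_y$ be the space with squared norm $\sum_n|f_n|^2e^{-2ny}$. For $y_1<y_2$, let $\N_{y_1,y_2}(E,k)$ be the space of solutions of $\hat H_kf=Ef$ in $\ell^2_{y_1}+\ell^2_{y_2}$. The shift $(Sf)_n=f_{n+1}$ maps it bijectively onto $\N_{y_1,y_2}(E,k+\alpha)$.

\begin{lemma}\label{L1}
(a) The spaces $\N_{y_1,y_2}(E,k)$ form a holomorphic vector bundle of finite rank over the region where $E\notin\Sigma_{y_1}\cup\Sigma_{y_2}$ and $|\im k|<\kappa\min_i\gamma(E,y_i)$.

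(b) Fix such an $E$, and suppose that $\gamma(E,\cdot)>0$ on $[y_1,y_2]$. Over the strip $|\im k|<\kappa\min_{[y_1,y_2]}\gamma(E,\cdot)$, this bundle is a direct sum of holomorphic $S$-invariant bundles $\N_\chi$, one for each turning point $\chi\in(y_1,y_2)$. The bundle $\N_\chi$ does not depend on $y_1,y_2$, and its rank $m(E,\chi)$ is at least $1$. It has rate $\chi$, meaning that
\[
\|S^j|_{\N_\chi}\|\le e^{j\chi+o(|j|)}\qquad(j\to\pm\infty)
\]
uniformly on closed substrips.
\end{lemma}

The identification of turning points with dual LEs is due to Ge, Jitomirskaya, You and Zhou \cite{GJYZ}. Finite-dimensional reductions of dual operators of infinite range were developed in Refs.~\cite{GJ,LWYZ}. Section A of the Supplemental Material gives a direct proof of the version above. Holomorphic vector bundles over the product of a disc and an annulus are trivial \cite{Grauert}, so we can represent $S$ by matrices that are holomorphic in $(E,k)$ and periodic in $k$.

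Fix $E_0\in\loc$ and put $m=m(E_0,h)$. Choose rational numbers $0<y_1<h<y_2<\min\{2h,\rho\}$ such that $\gamma(E_0,\cdot)$ is positive on $[y_1,y_2]$ and has no turning point there other than $h$. Lemma~\ref{L1} then applies for all $E$ in a small disc $U$ centered at $E_0$, and $\N_{y_1,y_2}$ has rank $m$ there. Let $b(E,k)$ be the determinant of $S$ on this bundle. By Lemma~\ref{L1}(b) and the ergodic theorem, for every small $\eta$,
\begin{equation}
F(E):=\sum_{y_1<\chi<y_2}m(E,\chi)\chi=\int_0^{2\pi}\ln|b(E,k+i\eta)|\frac{dk}{2\pi}.
\end{equation}
The integral does not depend on $\eta$, so $b$ has winding number zero in $k$. We can therefore write $b=e^{\Phi(E,k)}$. The average $\Phi_0(E)$ of $\Phi$ over $k$ is holomorphic, and $F=\operatorname{Re}\Phi_0$ is harmonic. Moreover, for $E\in U\cap\Sigma_h$,
\begin{equation}
m(E,h)\le m,\qquad\text{and}\qquad m(E,h)=m\ \Longrightarrow\ F(E)=mh. \label{mult}
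\end{equation}
The central step is to show that $F$ cannot stay at the value $mh$.

\begin{proposition}\label{P}
Suppose that $2mh<\rho$. Then $F\not\equiv mh$ on $U$. If $E_0$ is real, then $F\not\equiv mh$ on $U\cap\R$.
\end{proposition}

{\it Continuation in the energy.-}
Ordinary analytic continuation of $F$ is not available, because the turning points in the sum can meet other turning points as $E$ moves. We continue approximate solutions instead.

Fix $\delta>0$. Let $A(k)$ be a periodic $d\times d$ matrix, holomorphic near the strip $|\im k|\le\delta$, and put $A_j(k)=A(k+(j-1)\alpha)\cdots A(k)$. We call $A$ {\it tame} if there is a projection $\Pi(k)$, holomorphic near the strip, with the following properties:
\begin{itemize}
\item $A(k)\Pi(k)=\Pi(k+\alpha)A(k)$;
\item $\|A_j\Pi\|\le e^{o(j)}$ uniformly on the strip, as $j\to+\infty$;
\item $A$ is uniformly expanding on $\ker\Pi$ for real $k$.
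\end{itemize}
The {\it residual} of a periodic vector function $\psi$ is $A(k)\psi(k)-\psi(k+\alpha)$.

Let $q\to\infty$ through continued-fraction denominators of $\alpha/2\pi$, so that
\begin{equation}
|e^{ij\alpha}-1|\ge2/q\qquad(0<|j|<q). \label{sep}
\end{equation}
A quantity depending on $q$ is {\it moderate} if it is at most $e^{o(q)}$, {\it substantial} if it is at least $e^{-o(q)}$, and {\it negligible} if it is at most $e^{-\epsilon q}$ for some $\epsilon>0$. For functions these words refer to the supremum over real $k$, unless the strip is mentioned.

We say that $A$ is {\it resonant along} an infinite set $\mathcal Q$ of denominators if every infinite subset of $\mathcal Q$ contains a subsequence on which there are holomorphic functions $\psi_q$ that are moderate on the strip, are substantial, and have negligible residual.

Resonance does not depend on the holomorphic frame. It is also unaffected by adding or removing a uniformly expanding direct summand. Indeed, if $A_j$ at least doubles all lengths on that summand for some fixed $j$, the component $\psi^u$ in it satisfies
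\begin{equation}
2\sup|\psi^u|\le\sup|\psi^u|+C\sup|\text{residual}|, \label{exp}
\end{equation}
and so is negligible.

\begin{lemma}\label{L2}
Let $\mathcal D$ be a disc. Let $A_E(k)$ be holomorphic near $\overline{\mathcal D}\times\{|\im k|\le\delta\}$ and tame for each $E\in\mathcal D$. Suppose that $A_E$ is resonant along $\mathcal Q$ for a set of $E$ of positive area. Then there is an infinite $\mathcal Q'\subset\mathcal Q$ along which $A_E$ is resonant for almost every $E\in\mathcal D$.
\end{lemma}

The proof is in Section B of the Supplemental Material. It is modeled on Gonchar's observation that exponentially accurate rational approximation can replace analyticity in uniqueness theorems \cite{Gonchar}.

{\it Proof of Proposition~\ref{P}.}
Suppose that $E_0$ is real and that $F=mh$ on $U\cap\R$. By the identity theorem,
\begin{equation}
\Phi_0(E)+\overline{\Phi_0(\bar E)}=2mh\qquad(E\in U). \label{law}
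\end{equation}
Fix $Y_0\in(2mh,\rho)$. Choose $E_*$ in the upper half-plane so large that $E_*$ and $\bar E_*$ lie outside $\Sigma_y$ for all $0\le y\le Y_0$. Join a point of $U$ to $E_*$ by a path in the open upper half-plane.

By (\ref{pos}) and (B), each point $E$ of the path admits a $Y\in(2mh,Y_0)$ with $E,\bar E\notin\Sigma_Y$. The same $Y$ works in a neighborhood of $E$. We thus obtain a finite chain of overlapping discs $\mathcal D_1,\dots,\mathcal D_r$, each with its own $Y$ and with closure in the upper half-plane, such that $\overline{\mathcal D}_1\subset U$ and $E_*\in\mathcal D_r$. Take $\delta$ smaller than $\kappa\gamma(E,0)$ on all the closed discs, and smaller than the half-width of the strip on which $\Phi$ is defined.

On each disc let $B_E(k)$ represent $S$ on $\N_{0,Y}(E,k)$, and define
\begin{equation}
A_E(k)=e^{-2mh}\,\Lambda^mB_E(k)\otimes\overline{\Lambda^mB_{\bar E}(\bar k)},
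\end{equation}
where $\Lambda^m$ is the exterior power and the bar conjugates the matrix entries. This matrix is holomorphic in $(E,k)$. By (\ref{pos}) and Lemma~\ref{L1}(b), it splits over the strip into blocks of definite rate. Each rate is a sum of $2m$ positive turning points, minus $2mh$. Projecting onto the blocks of nonpositive rate shows that $A_E$ is tame.

On the overlap of two discs, with heights $Y<Y'$, the two matrices differ by a change of frame and a direct summand. Every rate in that summand involves a turning point larger than $Y>2mh$, so the summand is uniformly expanding. Hence one matrix is resonant exactly when the other is.

Let $E\in\mathcal D_1$. The determinant lines of $\N_{y_1,y_2}$ at $E$ and $\bar E$ give a nonvanishing holomorphic vector $\zeta(k)$ with
\[
A_E(k)\zeta(k)=e^{\varphi(k)}\zeta(k+\alpha),\qquad \varphi(k)=\Phi(E,k)+\overline{\Phi(\bar E,\bar k)}-2mh.
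\]
By (\ref{law}), $\varphi=\sum_l\varphi_le^{ilk}$ has mean zero. Put
\[
\sigma_q(k)=\sum_{0<|l|<q}\frac{\varphi_le^{ilk}}{e^{il\alpha}-1},\qquad\psi_q=e^{\sigma_q}\zeta.
\]
We have $|\varphi_l|\le Ce^{-(\delta+\epsilon)|l|}$ for some $\epsilon>0$. For any fixed $l_0$, (\ref{sep}) therefore gives $|\sigma_q|\le C(l_0)+Cqe^{-\epsilon l_0}$ on the strip. Thus $\sigma_q=o(q)$, so $\psi_q$ is moderate on the strip and substantial. Its residual is negligible, because
\[
A_E(k)\psi_q(k)=\exp\Big(\sum_{|l|\ge q}\varphi_le^{ilk}\Big)\psi_q(k+\alpha).
\]
So $A_E$ is resonant throughout $\mathcal D_1$.

Applying Lemma~\ref{L2} to one disc after another, we find resonance at some point of $\mathcal D_r$. But $\N_{0,Y}$ has rank zero on $\mathcal D_r$, since $E_*$ has no turning point in $[0,Y]$. This is a contradiction.

If $E_0$ is not real and $F\equiv mh$ on $U$, then $\Phi_0$ is constant. The same argument applies to $A_E=e^{-\Phi_0}\Lambda^mB_E$ in the half-plane containing $E_0$. \hfill$\square$

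{\it Proof of Theorem~\ref{T1}.}
Let $\mathcal E$ be the set of $h>0$ for which the conclusion of Proposition~\ref{P} fails at some $E_0\in\loc$. It is empty if $\rho=\infty$. In general, each $h\in\mathcal E$ is the constant value of $F/m$ on some interval or disc with rational data, for some rational $y_1,y_2$. Hence $\mathcal E$ is countable.

For finite $\rho$, we claim that $m(E,h)$ is bounded by some $m_0\ge1$ for $0<h\le\rho/2$. Proposition~\ref{P} then shows that $\mathcal E$ misses $(0,\rho/2m_0)$. The relevant energies are bounded, so it suffices to prove the claim near each energy $E_1$. There are two cases.
\begin{itemize}
\item Suppose $\gamma(E_1,\cdot)\not\equiv0$. Then it is positive near $\pm\rho$, by (\ref{pos}) if $E_1$ is not real, and by evenness and convexity if $E_1$ is real. Choose $y>\rho/2$ with $E_1\notin\Sigma_{\pm y}$. Near $E_1$ the multiplicities are bounded by the rank of $\N_{-y,y}$.
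\item Suppose $\gamma(E_1,\cdot)\equiv0$. For nearby $E$ we have $0\le\kappa\gamma(E,y)<\rho/8$ on $|y|\le3\rho/4$. By (A) the slope vanishes on $|y|<5\rho/8$, so there is no turning point there.
\end{itemize}

Now let $h\notin\mathcal E$.

(i) By (\ref{mult}), the real localized energies of multiplicity $m$ near one such energy $E_0$ are zeros of $F-mh$. This function is real analytic and not identically zero on $U\cap\R$. These energies therefore form a discrete set. The union over $m$ is countable.

(ii) By (\ref{pos}), $\Sigma_h\setminus\R\subset\loc$. For the converse, we show that no $E_0\in\loc$ is isolated in $\Sigma_h$. If it were, $\gamma(\cdot,h)$ would be continuous near $E_0$ and harmonic away from $E_0$, hence harmonic. Let $\ell_i(E)$ be the value at $h$ of the tangent line to $\gamma(E,\cdot)$ at $y_i$, for $i=1,2$. By (B), $\ell_i$ is harmonic. Convexity gives $\gamma(E,h)\ge\ell_i(E)$, with equality at $E_0$. By the minimum principle, equality holds near $E_0$ for both $i$. Then $h$ is a turning point for all nearby $E$, a contradiction.

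So $\loc$ is locally compact and has no isolated points. Every neighborhood of one of its points contains uncountably many others, and by (i) some of them are not real.

(iii) The measure $\nu_h$ is supported on $\Sigma_h$. It has no atoms, since its potential $\gamma$ is continuous. Equation~(\ref{frac}) now follows from (i) and $\ext\subset\R$. The convergence on rings is proved in Section C of the Supplemental Material. \hfill$\square$

{\it Model with non-reciprocal hopping.-}
We next replace the two hopping amplitudes in (\ref{H}) by $e^{-g}$ and $e^{g}$. The characteristic polynomial of a ring becomes $\operatorname{tr}T_N-2\cosh Lg$. As in the Hatano-Nelson model \cite{GK}, the relevant density of states is
\[
\nu_{h,g}=\frac1{2\pi}\Delta_E\max\{\gamma(E,h),|g|\}.
\]
For $g=0$ the real energies are the extended ones, while for $h=0$ they are the localized ones. With both kinds of non-Hermiticity present, neither group retains any weight on the real axis.

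\begin{theorem}\label{T2}
Let $v_{-j}(-z)=v_j(z)$, let $h$ be as in Theorem~\ref{T1}, and let $g\ne0$. Then $\nu_{h,g}(\R)=0$. Suppose also that $\gamma(\cdot,h)$ is not equal to $|g|$ on an open set, which excludes at most countably many $g$. Then, for every $\phi$, the eigenvalue distributions of any sequence of rings converge to $\nu_{h,g}$, and only $o(L)$ eigenvalues are real.
\end{theorem}

{\it Proof.}
The measure has no atoms, and it vanishes where $\gamma<|g|$. The real points of $\Sigma_h$ with $\gamma\ge|g|$ are countable by Theorem~\ref{T1}.

Near any remaining real point, $\gamma$ is harmonic. It is even in $\im E$ by $\PT$ symmetry. If $\gamma>|g|$ at that point, there is no mass nearby. If $\gamma=|g|$, then either the point is an isolated real zero of $\gamma-|g|$, or this function vanishes on a real interval. In the latter case it is also odd in $\im E$ by reflection. It then vanishes identically near the point, and again there is no mass. Thus $\nu_{h,g}(\R)=0$.

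Convergence is proved in Section C. The count of real eigenvalues follows because $\R$ is closed. \hfill$\square$

Under open boundary conditions, a similarity transformation removes $g$ from the eigenvalue problem \cite{Source}. For $\kappa=1$, the eigenvalue distribution of the open chain converges to $\nu_h$ for almost every $\phi$ provided that $\{\gamma=0\}$ has zero area \cite{WWYZ1}, and (\ref{pos}) guarantees this. The open chain therefore keeps the real fraction (\ref{frac}) for every $g$. Closing it into a ring reduces that fraction to zero under the hypotheses of Theorem~\ref{T2}.

{\it Summary and discussion.-}
We have shown that the coincidence of the mobility edge with $\PT$-symmetry breaking, found in Ref.~\cite{Source} for the cosine mosaic lattice, does not depend on solvability. It holds for every periodic pattern of real entire potentials, every irrational frequency and every $h\ne0$. In particular it holds for all the models with a trigonometric polynomial potential considered in Ref.~\cite{LZC}. The correspondence is exact for closures of spectra and for densities of states. It can fail at countably many individual energies.

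Two limitations remain. First, ``localized'' and ``extended'' refer here to the LE, as in Refs.~\cite{Source,LZC}. We make no claim about completeness of eigenfunctions, which depends on the arithmetic of $\omega$. Second, for potentials analytic only in a finite strip, we do not know whether the exceptional set $\mathcal E$ can be nonempty.

\bigskip
\begin{center}{\bf Supplemental Material}\end{center}

{\it A. Dual solutions: proof of Lemma~\ref{L1}.-}
Write $\mathcal L=\hat H_k-E$.

{\it Invertibility.} Let $E\notin\Sigma_y$. For $\im\theta=y$, let $G(\theta;N)$ be the block of $(H-E)^{-1}$ between the cells $0$ and $N$. The growth along the two invariant directions is given by Birkhoff sums of continuous functions. Unique ergodicity therefore gives
\[
\|G(\theta;N)\|\le e^{-\kappa\gamma(E,y)|N|+o(|N|)}
\]
uniformly. Identify $\ell^2_y$ with the square-integrable periodic functions on the line $\im\theta=y$. For $|\im k|<\kappa\gamma(E,y)$, the operator
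\[
(G_yf)(\theta)=\sum_Ne^{iNk}G(\theta;N)f(\theta+N\alpha)
\]
is bounded on $\ell^2_y$ and inverts $\mathcal L$.

Conversely, if $\mathcal L$ is invertible on $\ell^2_y$ for all real $k$, then $E\notin\Sigma_y$. This is because the direct integral of $\hat H_k$ over $k$ is unitarily equivalent to that of $H$ over $\phi$.

{\it Finite rank.} The space $\mathcal X=\ell^2_{y_1}+\ell^2_{y_2}$ is the $\ell^2$ space with weight $\min\{e^{-ny_1},e^{-ny_2}\}$. Let $1_+$ and $1_-$ be the restrictions to $n\ge0$ and $n<0$. Then $R=G_{y_2}1_++G_{y_1}1_-$ is a right inverse of $\mathcal L$ on $\mathcal X$. Hence
\begin{equation}
P=1-R\mathcal L=(G_{y_2}-G_{y_1})[\mathcal L,1_+] \label{proj}
\end{equation}
is a projection onto $\N_{y_1,y_2}$, holomorphic in $(E,k)$.

The commutator has entries $\pm W_{n-n'}$ when $n$ and $n'$ lie in different half-lines, and zero otherwise. We have $\|W_l\|\le Ce^{-\rho'|l|}$ for some $\rho'>\max|y_i|$. So the commutator is Hilbert-Schmidt from $\mathcal X$ to $\ell^2_{y_1}\cap\ell^2_{y_2}$. Thus $P$ is compact, and has finite rank. This proves (a).

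{\it Splitting.} Let $y_1<y<y_2$ and $E\notin\Sigma_y$. Inserting $\pm G_y$ in (\ref{proj}) gives
\begin{equation}
\N_{y_1,y_2}=\N_{y_1,y}\oplus\N_{y,y_2}. \label{split}
\end{equation}
The sum is direct because the intersection lies in $\ell^2_y$, where $\mathcal L$ is injective.

For small $\epsilon$, the operator $\mathcal L$ on $\ell^2_{y-\epsilon}+\ell^2_{y+\epsilon}$ is conjugate, through the factor $e^{-\epsilon|n|}$, to a small perturbation of $\mathcal L$ on $\ell^2_y$. It is therefore invertible. By subdivision and (\ref{split}), an interval on which $\gamma$ is positive and has no turning point carries no solutions. This gives the decomposition into the bundles $\N_\chi=\N_{\chi-\epsilon,\chi+\epsilon}$, which do not depend on the small number $\epsilon$.

Suppose that $\N_\chi=0$. Then $G_{\chi-\epsilon}$ and $G_{\chi+\epsilon}$ have the same matrix, whose entries are bounded by $Ce^{(n-n')\chi-\epsilon|n-n'|}$. This matrix inverts $\mathcal L$ on $\ell^2_\chi$ for all real $k$, so $E\notin\Sigma_\chi$. That contradicts (B), and hence $m(E,\chi)\ge1$.

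Finally, on $\ell^2_{\chi-\epsilon}+\ell^2_{\chi+\epsilon}$ we have $\|S^j\|\le e^{j\chi+\epsilon|j|}$. The norms for different $\epsilon$ are uniformly equivalent on $\N_\chi$ over a closed substrip. Since $\epsilon$ is arbitrary, the rate is $\chi$. \hfill$\square$

\medskip
{\it B. Continuation: proof of Lemma~\ref{L2}.-}
Steps 1--3 concern one tame matrix $A$. They show that approximate solutions of arbitrarily small relative degree force resonance. Step 4 turns this into a gap in the values of a Sobolev function of $E$.

{\it Step 0: interpolation.} Interpolation along an orbit of the rotation is a standard tool \cite{J99,AJ,GJ2}. We need it in the following form. If $f$ is a trigonometric polynomial of degree at most $n<q/2$, then, uniformly in $n$ and in real $k$,
\begin{equation}
\sup|f|\le e^{o(q)}\max_{0\le j\le2n}|f(k+j\alpha)|. \label{int}
\end{equation}
To prove this, put $z_i=e^{\sqrt{-1}\,i\alpha}$ and $\pi_j=\prod_{i=1}^j|1-z_i|$. On $|z|=1$, the Lagrange basis polynomials have modulus $\prod_{i\ne j}|z-z_i|/(\pi_j\pi_{2n-j})$.

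For $\eta>0$, the continuous function $\ln\max\{|1-z|,\eta\}$ has a nonnegative mean over the circle, and this mean tends to $0$ with $\eta$. By unique ergodicity the numerator is at most $e^{o(q)}$. For the same reason, $\pi_j\ge e^{-o(q)}$ after each factor smaller than $\eta$ is raised to $\eta$. By (\ref{sep}), the $r$th smallest factor is at least $cr/q$. So raising these factors changes $\ln\pi_j$ by at most
\[
\sum_{r\le\eta q/c}\ln\frac{\eta q}{cr}\le\frac{\eta q}{c}.
\]
Letting $\eta\to0$ proves (\ref{int}).

Let $\psi$ be a moderate trigonometric polynomial of degree at most $q/6$. Since $A$ is analytic, its residual differs negligibly from a trigonometric polynomial of degree at most $q/3$. Hence:

($*$) If the residual is negligible in $L^2$, or at the points $k+j\alpha$ with $0\le j<q$, then it is negligible everywhere.

By an {\it approximate solution} we mean a sequence of trigonometric polynomials of degree at most $q/6$, with $L^2$ norm $1$ and negligible residual.

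{\it Step 1: approximate solutions are nowhere small.} Let $\psi$ be one. By (\ref{exp}), $(1-\Pi)\psi$ is negligible. Iterating the equation for $\Pi\psi$ and using tameness, we get
\begin{equation}
\psi(k+j\alpha)=A_j(k)\Pi(k)\psi(k)+\text{negligible}\qquad(0\le j\le q). \label{orb}
\end{equation}
Together with (\ref{int}), this shows that $|\psi(k)|$ is substantial, uniformly in real $k$.

{\it Step 2: localization in Fourier space.} Suppose that there is an approximate solution $\psi$ of degree at most $n$. We claim that, along a subsequence, there is another one whose Fourier coefficients satisfy
\begin{equation}
|\psi'_l|\le e^{-\delta|l-c|+o(q)}\qquad\text{for some center $c$ with }|c|\le n+o(q). \label{locz}
\end{equation}

Define matrices $M_l(k)$, for $|l|\le n$, by the interpolation conditions
\[
\sum_lM_l(k)e^{ilj\alpha}=A_j(k)\Pi(k)\qquad(0\le j\le2n).
\]
They are holomorphic, and moderate on the strip by (\ref{int}). Let $Z(k)$ be the matrix with $d$ columns obtained by stacking $1-\Pi(k)$ and the blocks
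\[
A_j(k)\Pi(k)-\sum_lM_l(k)e^{ilj\alpha}\qquad(0\le j\le q).
\]
Its entries are moderate on the strip. By (\ref{orb}) and (\ref{int}), $Z(k)\psi(k)$ is negligible for real $k$. By Step 1, all $d\times d$ minors of $Z$ are then negligible.

Pass to a subsequence on which, for each size, the largest minor of that size is either substantial or negligible. Let $r<d$ be the largest size for which it is substantial, the empty minor being $1$. Take such a minor and one further column of $Z$. The corresponding cofactors form a holomorphic vector $\xi(k)$ that is moderate on the strip and substantial. The entries of $Z\xi$ are zero or minors of size $r+1$, so $Z\xi$ is negligible.

For real $k$, consider the trigonometric polynomial
\[
\Psi_k(k')=\sum_{|l|\le n}M_l(k)\xi(k)e^{il(k'-k)}.
\]
For $0\le j\le q$, its value at $k'=k+j\alpha$ is $A_j(k)\Pi(k)\xi(k)$ up to a negligible error. By ($*$), its residual is negligible, uniformly in $k$. Also $\Psi_k(k)-\xi(k)$ is negligible, so $\sup_{k,k'}|\Psi_k(k')|$ is substantial.

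Expand $\Psi_k(k')=\sum_{c\in\Z}\psi^{(c)}(k')e^{-ick}$. Each $\psi^{(c)}$ is an average of the $\Psi_k$ with unimodular weights, so it has negligible residual. Its $l$th Fourier coefficient is
\[
\int_0^{2\pi}e^{i(c-l)k}M_l(k)\xi(k)\frac{dk}{2\pi}.
\]
By analyticity this is at most $e^{-\delta|l-c|+o(q)}$. The terms with $|c|>q$ are thus negligible in total, and one of the remaining $\psi^{(c)}$ is substantial. Its center must satisfy $|c|\le n+o(q)$. Normalizing it proves (\ref{locz}).

{\it Step 3: a center at the origin.} Suppose that, along $\mathcal Q'$, there are approximate solutions of degree at most $sq$ for arbitrarily small $s>0$. We claim that $A$ is resonant along $\mathcal Q'$.

Start from any infinite subset of $\mathcal Q'$. Apply Step 2, and pass to a subsequence on which $c/q$ converges. If the limit is $0$, then (\ref{locz}) makes the solution moderate on the strip, as required. Otherwise, repeat with an $s$ smaller than the modulus of that limit.

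If this fails $d+1$ times, we obtain $d+1$ approximate solutions whose centers are separated by distances proportional to $q$. By (\ref{locz}) they are orthonormal up to negligible errors. Their values at $k=0$ are linearly dependent in $\C^d$. So some combination of them is an approximate solution vanishing at $k=0$. This contradicts Step 1.

{\it Step 4: dependence on $E$.} Let $s\in\{1/6,1/7,\dots\}$ and $n=\lfloor sq\rfloor$. For $\xi\in\C^d$, let $\psi_\xi$ be the trigonometric polynomial of degree at most $n$ with
\[
\psi_\xi(j\alpha)=(A_E)_j(0)\xi\qquad(0\le j\le2n).
\]
Let $X(E)\xi\in L^2$ be its residual. The linear map $X(E)$ is holomorphic in $E$. By (\ref{int}), $\|X\|\le e^{Cn+o(q)}$ near $\overline{\mathcal D}$, with $C$ independent of $s$.

Put $\tilde X\xi=(X\xi,e^{-\delta n}\xi)$, and denote its smallest singular value by $\sigma_{\min}$. Define
\begin{equation}
w_{s,q}(E)=\frac1n\ln\sigma_{\min}=\frac1n\ln\|\Lambda^d\tilde X\|-\frac1n\ln\|\Lambda^{d-1}\tilde X\|\ \ge\ -\delta.
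\end{equation}
Both terms on the right are subharmonic. For large $q$, both lie in $[-d\delta,d(C+1)]$.

A subharmonic function with $0\le u\le K$ satisfies $\int\beta^2|\nabla u|^2\le4K^2\int|\nabla\beta|^2$ for every smooth cutoff $\beta$. So the $w_{s,q}$ are bounded in the Sobolev space $W^{1,2}(\mathcal D)$, with a bound independent of $s$ once $q$ is large. By Rellich's theorem and a diagonal argument, there is an infinite $\mathcal Q'\subset\mathcal Q$ along which $w_{s,q}\to w_s$ almost everywhere, for every $s$. The limits obey the same Sobolev bound. Fix an $E$ at which all these limits exist.

Suppose that $w_s(E)<0$ for arbitrarily small $s$. For each such $s$ there are unit vectors $\xi$ with $X\xi$ negligible. Since $\psi_\xi(0)=\xi$, normalizing $\psi_\xi$ and using ($*$) gives an approximate solution of degree at most $sq$. By Step 3, $A_E$ is resonant along $\mathcal Q'$.

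Conversely, suppose that $A_E$ is resonant along $\mathcal Q'$. Along a subsequence, take $\psi$ as in the definition, with residual at most $e^{-\epsilon q}$. Step 1, applied to the truncation of $\psi$ at degree $q/6$, shows that $\xi=\psi(0)$ is substantial. If $s\le\epsilon/(C+\delta)$, then for $0\le j\le2n$,
\[
|(A_E)_j(0)\xi-\psi(j\alpha)|\le qe^{Cn-\epsilon q}\le e^{-\delta n+o(q)}.
\]
Truncating $\psi$ at degree $n$ also changes it by at most $e^{-\delta n+o(q)}$. By (\ref{int}), $\psi_\xi$ is therefore within $e^{-\delta n+o(q)}$ of $\psi$. Hence $\|X\xi\|\le e^{-\delta n+o(q)}$, and $w_s(E)=-\delta$ for all small $s$.

It follows that, as $s\to0$, the functions $\min\{w_s,0\}$ converge almost everywhere to $-\delta$ times the indicator function of the resonant set. This indicator therefore belongs to $W^{1,2}(\mathcal D)$. An indicator function in that space is constant almost everywhere. By hypothesis it equals $1$ on a set of positive area, which proves the lemma. \hfill$\square$

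\medskip
{\it C. Eigenvalues of rings.-}
Let $h>0$ with $h\notin\mathcal E$. We first note that $\Sigma_h$ has empty interior. Otherwise it contains a disc of non-real energies, all of them localized. Near a point of least multiplicity $m$ in that disc, (\ref{mult}) gives $F\equiv mh$. This contradicts $h\notin\mathcal E$.

Put
\[
u_N(E)=\frac1L\ln|\operatorname{tr}T_N-2\cosh Lg|,\qquad u_*(E)=\max\{\gamma(E,h),|g|\},
\]
where $T_N$ is computed at the frequency $\omega_N$. The eigenvalue distribution of the ring is $\Delta u_N/2\pi$. Since $\omega_N$ tends to an irrational number, the phases of the $N$ cells become equidistributed. Subadditivity then gives $\limsup u_N\le u_*$ everywhere.

Let $E\notin\Sigma_h$. Uniform hyperbolicity persists at nearby frequencies, and the invariant directions depend continuously on the phase and the frequency. Since ${\rm dist}(L\omega_N,\Z)\to0$, the directions at the two ends of the ring agree up to $o(1)$. Hence $\operatorname{tr}T_N=\mu_N(1+o(1))$, where $\mu_N$ is the product of the multipliers along the expanding direction. By equidistribution, $L^{-1}\ln|\mu_N|\to\gamma(E,h)$.

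Thus $u_N\to u_*$ outside $\Sigma_h\cup\{\gamma=|g|\}$. The complement of this set is dense, both for $g=0$ and under the hypothesis of Theorem~\ref{T2}.

The $u_N$ are subharmonic, locally bounded above, and do not tend to $-\infty$. By Theorem 4.1.9 of Ref.~\cite{Hormander}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along it, $\limsup u_N\le u$ everywhere, with equality almost everywhere.

So $u\le u_*$ almost everywhere, and hence everywhere because $u_*$ is continuous. Also $u\ge u_*$ on a dense set, and hence everywhere because $u$ is upper semicontinuous. Therefore $u_N\to u_*$ in $L^1_{\rm loc}$. Taking Laplacians gives the convergence stated in Theorems~\ref{T1} and \ref{T2}. \hfill$\square$

\end{document}
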